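\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nnz}{\operatorname{nnz}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}

\title{Computing the Diamond Norm Faster Than via Diagonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a classical randomized algorithm that takes the $d^2\times d^2$ Choi matrices of two quantum channels on $\C^d$ and estimates their diamond distance to additive error $\epsilon$ in time
\[
d^{4+o(1)}\cdot\mathrm{poly}(1/\epsilon),
\]
which is almost linear in the size of the input. It also returns an input state that distinguishes the channels nearly optimally. Earlier algorithms factorize or exponentiate matrices of order $d^2$, at a cost of $d^{2\omega}$, currently $d^{4.5}$. For an arbitrary linear map, we approximate the diamond norm to \emph{relative} error $\epsilon$ in time $d^{49/12+o(1)}\mathrm{poly}(1/\epsilon)$. We also estimate the fidelity of two states in input-sparsity time.

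Our method solves the semidefinite program for the diamond norm without writing down its large matrix variable. A contour integral turns resolvents into dual feasible solutions, and matrix geometric means combine $\tilde O(1/\epsilon)$ of these into a nearly optimal one. The resolvents are applied by a block coordinate descent method whose rate is governed by the partial trace of the Choi matrix rather than by its norm.
\end{abstract}

\section{Introduction}

Measuring the distance between two quantum channels is a basic computational task in quantum information. It arises in fault tolerance, process tomography and hypothesis testing. The standard measure is the diamond norm \cite{Kit97,AKN98}, which determines how well two channels can be told apart in a single use when the input may be entangled with a reference system. A channel on $\C^d$ is described by its Choi matrix, which has $d^4$ entries, and the diamond norm can be computed from this description in polynomial time \cite{Wat09,BT10,Wat13}. The known algorithms, however, take much longer than reading the input.

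The usual approach is to pass Watrous's semidefinite program to an interior point method. Each step then factorizes dense matrices of order at least $d^2$, which costs $d^{2\omega}$ operations, where $\omega$ is the matrix multiplication exponent. This is $d^6$ with classical multiplication, and $d^{4.5}$ with the recent bound $\omega\le 9/4$ \cite{Ope26}. If additive error is acceptable, matrix multiplicative weights reduces the number of steps to $\mathrm{poly}(\log d,1/\epsilon)$ \cite{JJUW11,Wu10}. But each step computes an exponential or a spectral projection of a matrix at least as large as the Choi matrix, so the cost remains $d^{2\omega}$.

Krylov methods are the natural substitute for diagonalization. The difficulty is that a Choi matrix can have eigenvalues as large as $d$, while eigenvalues of order $1/d$ still contribute a constant to the answer. Resolving that range takes polynomially many passes over the input. This leads to the following question:
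\begin{quote}
Can the distance between two quantum channels be approximated in about the time it takes to read them?
\end{quote}

\begin{table}[ht]
\centering
\begin{tabular}{r||c|c|c|c}
Problem & Input size & Diagonalization & Our results & Theorem\\
\hline\hline
Diamond distance, additive & $d^4$ & $d^{4.5}$ & $d^{4}$ & \ref{t:channel}\\
Diamond norm, relative & $d^4$ & $d^{4.5}$ & $d^{4.084}$ & \ref{t:general}\\
Fidelity, additive & $\nnz$ & $n^{2.25}$ & $\nnz+n$ & \ref{t:fid}
\end{tabular}
\caption{Running times for constant $\epsilon$ under the current matrix multiplication bounds, ignoring subpolynomial factors.}
\end{table}

\subsection{Main Results}

We answer this question affirmatively. Let $\omega(a,b,c)$ be the exponent of multiplying an $n^a\times n^b$ matrix by an $n^b\times n^c$ matrix. Throughout, $\tilde O$ hides factors polylogarithmic in the dimension and in $1/\epsilon$.

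\begin{theorem}[Diamond distance]\label{t:channel}
Fix any $\nu>\omega(2,2,1)$. Given the Choi matrices of channels $\Phi_0,\Phi_1$ on $\C^{d}$ and $\epsilon\in(0,1)$, with probability $0.99$ we can compute $\|\Phi_0-\Phi_1\|_\diamond$ to within $\pm\epsilon$, together with an input state that attains this norm to within $\epsilon$, in time
\[
\tilde O\big(d^{\nu}/\epsilon^{6}\big).
\]
\end{theorem}

\begin{remark}
The recent preprints \cite{Uzn26,AvdBZ26} prove that $\omega(2,2,1)=4$, which gives the almost-linear time stated in the abstract. The improvement over $d^{2\omega}$ does not depend on them. The older bounds of \cite{LG12} allow $\nu=4.1$, and with classical multiplication our algorithm takes $\tilde O(d^5/\epsilon^6)$ time.
\end{remark}

\paragraph{Relative error and arbitrary maps.}
For channels that are very close, additive error is too coarse. With a different inner solver, our algorithm achieves relative error for every linear map, at an extra cost of $d^{1/12}$.

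\begin{theorem}[Diamond norm]\label{t:general}
Fix any $\mu>\omega(1,1,3)$, where $\omega(1,1,3)\le49/12$ by \cite{Uzn26,AvdBZ26}. Given the Choi matrix of a linear map $\Phi:\C^{d\times d}\to\C^{d\times d}$, with probability $0.99$ we can compute $\|\Phi\|_\diamond$ to within a factor $1\pm\epsilon$ in time
\[
\tilde O\big(d^{\mu}/\epsilon^5\big).
\]
\end{theorem}

\paragraph{Fidelity.}
Similar ideas apply to the fidelity $F(A,B)=\tr(A^{1/2}BA^{1/2})^{1/2}$. Here fast matrix multiplication is not needed and sparsity can be exploited. Let $\nnz$ denote the number of non-zero entries.

\begin{theorem}[Fidelity]\label{t:fid}
Given $n\times n$ density matrices $A,B$, with probability $0.99$ we can compute $F(A,B)$ to within $\pm\epsilon$ in time
\[
\tilde O\big((\nnz(A)+\nnz(B)+n)/\epsilon^{8}\big).
\]
\end{theorem}

By rescaling, this also estimates the squared Wasserstein distance $\tr A+\tr B-2F(A,B)$ between centered Gaussians with covariances $A,B$, to within $\epsilon(\tr A+\tr B)$.

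\paragraph{Model of computation.}
We count exact arithmetic operations, with unit cost for elementary functions and Gaussian samples. The eigendecomposition of a \emph{small}, $d\times d$, Hermitian matrix is charged $\tilde O(d^3)$. We have not optimized the powers of $\epsilon$, and we claim no improvement when $\epsilon$ is polynomially small.

\subsection{Our Techniques}

For a Hermitian Choi matrix $J$, the diamond norm is the least possible norm of the partial trace of a matrix $Y$ with $Y\succeq\pm J$. We never form $Y$, and keep track only of its $d\times d$ partial trace. This requires overcoming three obstacles.

\textbf{1. Feasibility without eigenvectors.} For a given input state, the best $Y$ is a matrix absolute value. We write it as an integral of resolvents, which must be regularized to be tractable. The regularizer does not commute with the other matrices, and it can change $Y$ substantially. So we do not compare the result with the absolute value. We prove directly that it is feasible, by rotating the contour of integration.

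\textbf{2. Few iterations.} The partial traces of these solutions can have large norm, which would slow down multiplicative weights. We use instead that the feasible set is closed under matrix geometric means. This gives an iteration that converges in $\tilde O(1/\epsilon)$ steps, however large the individual solutions are.

\textbf{3. Fast resolvents.} Estimating a partial trace takes $\tilde O(d)$ linear solves of order $d^2$. After a randomized Fourier transform of the output space, we eliminate $\tilde O(1)$ random blocks of size $d$. Randomized block coordinate descent then converges on the rest in $\tilde O(1)$ passes. Each pass is a block triangular solve, so $d$ right-hand sides together cost about one rectangular matrix product.

\subsection{Background and Related Work}

\textbf{Computing the diamond norm.} An early iterative method, without a running time bound, is given in \cite{JKP09}. Polynomial-time algorithms are due to Watrous \cite{Wat09,Wat13} and to Ben-Aroya and Ta-Shma \cite{BT10}. The closest earlier result to Theorem~\ref{t:channel} is the multiplicative weights algorithm of Wu \cite{Wu10}, which followed the proof of $\mathsf{QIP}=\mathsf{PSPACE}$ \cite{JJUW11}. We know of no previous algorithm for general channels that is faster than $d^{2\omega}$, even for constant $\epsilon$.

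\textbf{Spectral sums.} Musco et al.\ \cite{MNSUW18} showed that stochastic linear solvers can estimate the trace norm of an explicit matrix faster than matrix multiplication, and later work \cite{DMY25,DS25} improved the running time. These results concern one spectral sum of one matrix. The diamond norm maximizes a trace norm over all input states, and the fidelity involves a product of matrix square roots that we cannot afford to form.

\textbf{Stochastic solvers.} The basic rate of randomized coordinate descent is due to Leventhal and Lewis \cite{LL10}. Derezi\'nski and Yang \cite{DY24} showed that, after a randomized Hadamard transform, uniformly sampled coordinate blocks remove the effect of large eigenvalues. Lok and Rebrova \cite{LR25} analyzed coordinate descent on the Schur complement of a set of pivots. Section~\ref{s:cd} combines these two techniques, in a setting where only one tensor factor may be randomized. Section~\ref{s:general} adapts the multi-level sketched preconditioning of \cite{DMY25,DS25} to many right-hand sides.

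\textbf{Other techniques.} Our contour argument is a matrix form of Bode's relation between resistance and reactance \cite{Bod45}. The outer iteration resembles the fixed point method for the John ellipsoid in \cite{CCLY19}, which uses scalar log-convexity. Random probes for partial traces appear in \cite{CC22}.

\section{Preliminaries}\label{s:prelim}

\paragraph{Problem setup and notation.}
We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_p$ for the operator, Frobenius and Schatten norms, and $\re X=(X+X^*)/2$. We abbreviate positive semidefinite as psd. If $\re X\succ0$, then $X$ is invertible and
\begin{equation}\label{e:reinv}
\re (X^{-1})=X^{-1}(\re X)X^{-*}=X^{-*}(\re X)X^{-1}.
\end{equation}
If $\re X\succeq I$, then $\|X^{-1}\|\le1$.

Let $d\ge2$ and $N=d^2$. A matrix $Y$ on $\C^d\otimes\C^d$ consists of $d\times d$ blocks $Y_{yz}$, indexed by the first (output) factor. Its partial trace is $\tau(Y)=\sum_yY_{yy}$. When a $d\times d$ matrix $X$ is added to or multiplied by an $N\times N$ matrix, or applied to a vector in $\C^N$, it stands for $I\otimes X$. Thus $\tr(XY)=\tr(X\tau(Y))$ and $\tau(XYX^*)=X\tau(Y)X^*$.

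The Choi matrix of $\Phi$ is $J(\Phi)=\sum_{a,b}\Phi(e_ae_b^*)\otimes e_ae_b^*$. For a channel, it is psd with partial trace $I$. For Hermitian $J$ and a $d\times d$ density matrix $\rho$, define
\[
f(\rho)=\|\rho^{1/2}J\rho^{1/2}\|_1,\qquad D(J)=\max_\rho f(\rho).
\]
We use the following formula \cite{Wat13,Wat18}, in which $\rho_0,\rho_1$ range over density matrices:
\begin{equation}\label{e:watrous}
\|\Phi\|_\diamond=\max_{\rho_0,\rho_1}\|\rho_0^{1/2}J(\Phi)\rho_1^{1/2}\|_1 .
\end{equation}
When $J=J(\Phi)$ is Hermitian, this equals $D(J)$, and $f(\rho)$ is the value attained by the input state $\sum_ae_a\otimes\rho^{1/2}e_a$. Taking $\rho=I/d$ gives
\begin{equation}\label{e:nuc}
\|J\|_1\le d\cdot D(J).
\end{equation}

We call a $d\times d$ matrix $G$ \emph{feasible} if $G\succeq\tau(Y)$ for some $Y\succ0$ with $Y\succeq\pm J$. For such $Y$ we have $f(\rho)\le\tr(\rho Y)$ for all $\rho$. Hence
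\begin{equation}\label{e:weak}
D(J)\le\|G\|\qquad\text{for every feasible }G.
\end{equation}

``High probability'' and ``high precision'' mean failure probability and relative error at most $(\epsilon/d)^c$, for a constant $c$ as large as we wish. The matrices that we invert, and their inverses, have norms at most $\mathrm{poly}(d/\epsilon)$, so the choice of error norm is immaterial. The Richardson and Chebyshev iterations keep their convergence rates when the matrix and the preconditioner are applied only to high precision \cite{GO88}.

\paragraph{Matrix multiplication.}
The function $\omega(a,b,c)$ is symmetric and convex (see \cite{LG12}), so $4\le\omega(2,2,1)\le\omega(1,1,3)$. Fix $\nu>\omega(2,2,1)$. A matrix product with dimensions $n^2,n^2,n$, in any order, costs $O(n^\nu)$.

\begin{lemma}\label{l:mm}
For $1\le b\le d$, a $bd\times bd$ matrix can be multiplied by a $bd\times d$ matrix in time $O(\frac bd\, d^\nu)$.
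\end{lemma}
\begin{proof}
Cut the product into $O((d/b)^3)$ products with dimensions $b^2,b^2,b$. The cost is $O(d^3b^{\nu-3})$, and $b^{\nu-4}\le d^{\nu-4}$.
\end{proof}

\paragraph{Geometric means.}
For $X,Y\succ0$ and $0<\theta<1$, let $X\#_\theta Y=X^{1/2}(X^{-1/2}YX^{-1/2})^\theta X^{1/2}$. This extends to psd matrices by taking limits from above.

\begin{lemma}[\cite{And79,KA80,HP93}]\label{l:mean}
The mean $X\#_\theta Y$ is monotone in both arguments, and for $X,Y\succ0$:
\begin{enumerate}
\item $(X\#_\theta Y)^{-1}=X^{-1}\#_\theta Y^{-1}$;
\item $\Psi(X\#_\theta Y)\preceq\Psi(X)\#_\theta\Psi(Y)$ for every positive linear map $\Psi$;
\item $\tr(X\#_\theta Y)^p\le\tr\exp\big(p(1-\theta)\ln X+p\theta\ln Y\big)$ for every $p>0$.
\end{enumerate}
\end{lemma}

\paragraph{Matrix concentration and sketching.}

\begin{lemma}[\cite{Tro12}]\label{l:conc}
\begin{enumerate}
\item Let $B_j$ be fixed $n_1\times n_2$ matrices with $\|\sum B_jB_j^*\|,\|\sum B_j^*B_j\|\le\sigma^2$, and let $\xi_j$ be independent random signs. Then $\Pr\{\|\sum\xi_jB_j\|\ge u\}\le(n_1+n_2)e^{-u^2/(2\sigma^2)}$.
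\item Let $X_1,\dots,X_s$ be independent $n\times n$ psd matrices with mean $I$ and norm at most $R$. Then $\frac1s\sum X_j\succeq I/2$ with probability at least $1-ne^{-s/(8R)}$.
\item Let $X_j$ be independent $n\times n$ psd matrices with norm at most $R$ and $\sum\E X_j\preceq2I$. For $0<u\le1$, we have $\Pr\{\|\sum(X_j-\E X_j)\|\ge u\}\le2ne^{-u^2/(6R)}$.
\end{enumerate}
\end{lemma}

The next lemma is the approximate matrix product bound of \cite{CNW16}, applied to the stacked real and imaginary parts of $(I+CC^*)^{-1/2}C$. This matrix has norm at most $1$ and squared Frobenius norm at most $\|C\|_1$.

\begin{lemma}[\cite{CNW16}]\label{l:sketch}
Let $\|C\|_1\le k$, where $k\ge1$. A subsampled randomized Hadamard transform $R$ with $\tilde O(k)$ columns satisfies $\E RR^*=I$ and, with high probability,
\[
\tfrac12(I+CC^*)\preceq I+CRR^*C^*\preceq2(I+CC^*).
\]
The product $CR$ can be computed in nearly linear time.
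\end{lemma}

\paragraph{Block coordinate descent.}
Consider a system $Cx=b$, where $C\succ0$ and the coordinates are partitioned into $m$ blocks. One step picks a uniformly random block $y$ and adds $C_{yy}^{-1}(b-Cx)_y$ to $x_y$. We write $\|e\|_C^2=e^*Ce$.

\begin{lemma}[cf.\ \cite{LL10}]\label{l:cd}
Suppose that the block diagonal part $\bar C$ of $C$ satisfies $\bar C\preceq\kappa C$. Then each step multiplies $\E\|x-C^{-1}b\|_C^2$ by at most $1-1/(\kappa m)$.
\end{lemma}
\begin{proof}
For error $e$, the expected decrease is $\frac1m(Ce)^*\bar C^{-1}(Ce)\ge\frac1{\kappa m}\|e\|_C^2$.
\end{proof}

\section{Main Algorithm}

Let $J\ne0$ be Hermitian with $D(J)\le1$, and let $0<\epsilon\le1/24$. Set
\[
t_0=\frac{\epsilon\delta}{2d^2},\qquad t_1=\frac{4d^3}{\delta},\qquad \ell=\ln\frac{t_1}{t_0},
\]
where $\delta=\Theta(\epsilon/\log(d/\epsilon))$ is small enough that $(\ell+7)\delta\le\epsilon$. The algorithm uses an $N\times N$ regularizer $E$ that satisfies
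\begin{equation}\label{e:E}
E\succeq\frac{\delta}{2d}I,\qquad \tau(E)\preceq\delta I.
\end{equation}
For a density matrix $\rho\succeq\epsilon I/d$, define
\[
\Lambda(t)=E+t\rho^{-1},\qquad M(t)=\Lambda(t)+iJ,\qquad Z(t)=JM(t)^{-1}J,\qquad S(t)=\re Z(t).
\]
A \emph{probe} at $(\rho,t)$, for $t\in[t_0,t_1]$, is a vector
\begin{equation}\label{e:probe}
z=JM(t)^{-1}\big(E^{1/2}g+\sqrt t\,\rho^{-1/2}g'\big),
\end{equation}
where $g,g'\in\C^N$ are independent standard complex Gaussian vectors. By \eqref{e:reinv}, $\E zz^*=S(t)$.

\begin{algorithm}[ht]
\caption{Geometric mean iteration for $D(J)$.}\label{a:main}
\begin{algorithmic}[1]
\State \textbf{Input:} matrix $J$, regularizer $E$, accuracy $\epsilon$;
\State Set $p=\lceil\epsilon^{-1}\ln d\rceil$, $K=\lceil p\ln(4p)\rceil$, $q=\lceil20\ell/\epsilon\rceil$, $h=\ell/q$, $r=\Theta(d\epsilon^{-2}\log^2(d/\epsilon))$;
\State $G_0\gets d\|J\|_F\,I$;
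\For{$k=0,\dots,K-1$}
\State $\rho_k\gets(1-\epsilon)\,G_k^{p-1}/\tr G_k^{p-1}+\epsilon I/d$;
\State For $j=0,\dots,q-1$, compute independent probes $z_{j1},\dots,z_{jr}$ at $(\rho_k,t_0e^{jh})$ to high precision;
\State $\hat G_k\gets(1+\frac\epsilon2)\Big(7\tau(E)+\frac{2h}{\pi r}\sum_{j,l}\tau(z_{jl}z_{jl}^*)\Big)$;\Comment{Takes $O(d^3)$ time per probe.}
\State $G_{k+1}\gets G_k\#_{1/p}\hat G_k$;\Comment{Takes $\tilde O(d^3)$ time.}
\EndFor
\State\Return $v=\max_k\tr(\rho_k\hat G_k)$ and a maximizer $\rho=\rho_k$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Geometric mean iteration]\label{t:main}
With high probability, the output of Algorithm~\ref{a:main} satisfies
\[
D(J)-3\epsilon\le v\le f(\rho)+3\epsilon .
\]
If $d$ probes at a common point $(\rho,t)$ can be computed in time $\mathcal T$, then the algorithm runs in time $\tilde O((\mathcal T+d^4)/\epsilon^4)$.
\end{theorem}

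\section{Overview of the Analysis}

We state three lemmas, which are proved in Sections~\ref{s:cert}--\ref{s:cd}, and deduce Theorems~\ref{t:main} and~\ref{t:channel} from them.

\subsection{Dual Solutions from Resolvents}

For each $\rho$, the resolvents define a feasible solution whose value at $\rho$ is close to $f(\rho)$.

\begin{lemma}[Feasibility]\label{l:cert}
For a density matrix $\rho\succeq\epsilon I/d$, let
\[
Y_\rho=7E+\frac2\pi\int_{t_0}^{t_1}S(t)\,\frac{dt}t .
\]
Then $Y_\rho\succeq7E$, $Y_\rho\succeq\pm J$, and $\tr(\rho Y_\rho)\le f(\rho)+\epsilon$.
\end{lemma}

\subsection{Estimating the Partial Trace}

Although $Y_\rho$ has order $d^2$, about $d$ probes suffice for a spectral approximation of its partial trace.

\begin{lemma}[Estimation]\label{l:est}
Conditioned on $\rho_k$, with high probability, $\tau(Y_{\rho_k})\preceq\hat G_k\preceq(1+\epsilon)\tau(Y_{\rho_k})$.
\end{lemma}

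\subsection{Fast Probes for Channels}

A difference of channels comes with an explicit psd matrix that dominates it. We use this matrix in the regularizer.

\begin{lemma}[Fast probes]\label{l:probe}
Suppose that we are given $A\succeq\pm J$ with $\tau(A)\preceq I$. Then $E=\frac\delta2(A+I/d)$ satisfies \eqref{e:E}, and we may take $\mathcal T=\tilde O(d^\nu/\epsilon^2)$.
\end{lemma}

\subsection{Proofs of Theorems~\ref{t:main} and~\ref{t:channel}}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We first show that feasible matrices are closed under $\#_\theta$. For $Y\succ0$, the condition $Y\succeq\pm J$ says that $\|Y^{-1/2}JY^{-1/2}\|\le1$, which is equivalent to $JY^{-1}J\preceq Y$. If $Y$ and $Y'$ both satisfy it, then Lemma~\ref{l:mean} gives
\[
J(Y\#_\theta Y')^{-1}J\preceq(JY^{-1}J)\#_\theta(JY'^{-1}J)\preceq Y\#_\theta Y'.
\]
Also $\tau(Y\#_\theta Y')\preceq\tau(Y)\#_\theta\tau(Y')$, so closure follows from monotonicity.

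Condition on the events of Lemma~\ref{l:est}. Each $\hat G_k$ is feasible by Lemma~\ref{l:cert}, and so is $G_0=\tau(\|J\|_FI)$. Hence every $G_k$ is feasible. The same two lemmas give
\[
v\le(1+\epsilon)(f(\rho)+\epsilon)\le f(\rho)+3\epsilon.
\]

For the lower bound, we use Lemma~\ref{l:mean}(3) with the Golden--Thompson inequality, then the definition of $\rho_k$, and then H\"older's inequality:
\[
\tr G_{k+1}^p\le\tr(G_k^{p-1}\hat G_k)\le\frac{v}{1-\epsilon}\tr G_k^{p-1}\le w\,\|G_k\|_p^{p-1},\qquad w:=\frac{d^{1/p}v}{1-\epsilon}.
\]
Thus $\|G_{k+1}\|_p\le w^{1/p}\|G_k\|_p^{1-1/p}$. Let $\beta=(1-1/p)^K\le1/(4p)$. By \eqref{e:nuc}, $\|G_0\|_p\le d^3D(J)$. So \eqref{e:weak} yields
\[
D(J)\le\|G_K\|_p\le w^{1-\beta}\big(d^3D(J)\big)^\beta .
\]
Hence $w\ge d^{-3\beta/(1-\beta)}D(J)\ge d^{-1/p}D(J)$. Since $d^{1/p}\le e^\epsilon$, we get $v\ge(1-\epsilon)e^{-2\epsilon}D(J)\ge D(J)-3\epsilon$.

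Finally, the algorithm computes $Kq\lceil r/d\rceil=\tilde O(\epsilon^{-4})$ batches of $d$ probes, and spends $\tilde O(d^4)$ further time per batch.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:channel}]
Let $J=\frac12(J(\Phi_0)-J(\Phi_1))$ and $A=\frac12(J(\Phi_0)+J(\Phi_1))$. The case $J=0$ is trivial. We have $D(J)=\frac12\|\Phi_0-\Phi_1\|_\diamond\le1$, $A\succeq\pm J$ and $\tau(A)=I$. Theorem~\ref{t:main} and Lemma~\ref{l:probe} give $|v-D(J)|\le3\epsilon$ and $f(\rho)\ge D(J)-6\epsilon$ in time $\tilde O(d^\nu/\epsilon^6)$. It remains to rescale $\epsilon$.
\end{proof}

\section{Dual Solutions from Resolvents}\label{s:cert}

\begin{proof}[Proof of Lemma~\ref{l:cert}]
We allow $t$ to be complex. If $\re t\ge0$, then $\re M(t)\succeq E\succ0$. So $Z$ is analytic on a neighborhood of the closed right half-plane, and $\re Z(t)\succeq0$ on that half-plane by \eqref{e:reinv}. In particular, $Y_\rho\succeq7E$. Write $|X|_E=\|E^{-1/2}XE^{-1/2}\|$.

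\emph{The small arc.} Let $|t|=t_0$ and $\re t\ge0$. Substituting $\Lambda=M-iJ$ verifies the identity
\[
Z+iJ=\Lambda-\Lambda M^{-1}\Lambda .
\]
Since $\|t\rho^{-1}\|\le\delta/(2d)$, \eqref{e:E} gives $|\Lambda|_E\le2$. Since $\re M\succeq E$, we have $\|E^{1/2}M^{-1}E^{1/2}\|\le1$. Therefore $|Z(t)+iJ|_E\le2+4=6$.

\emph{The large arc.} Let $|t|=t_1$. We have $\|J\|\le d$ by \eqref{e:nuc}, and $\|E\|\le\tr E\le d$. As $\rho^{-1}\succeq I$, the smallest singular value of $M(t)$ is at least $t_1-2d\ge2d^3/\delta$. So $\|Z(t)\|\le\delta/(2d)$, and $|Z(t)|_E\le1$.

\emph{Rotating the contour.} Fix $s\in\{1,-1\}$. Apply Cauchy's theorem to $Z(t)/t$ on the quarter annulus with radii $t_0,t_1$ between the rays of angles $0$ and $s\pi/2$:
\[
\int_{t_0}^{t_1}Z(t)\frac{dt}t=\int_{t_0}^{t_1}Z(sit)\frac{dt}t+si\int_0^{\pi/2}\big(Z(t_0e^{si\theta})-Z(t_1e^{si\theta})\big)\,d\theta .
\]
The first term on the right has psd real part. By the two arc bounds, the second term equals $\frac\pi2(sJ+X)$ for some $X$ with $|X|_E\le7$. Taking real parts gives $Y_\rho\succeq sJ$.

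\emph{The value at $\rho$.} Let $t>0$, $H=\Lambda^{-1/2}J\Lambda^{-1/2}$ and $W=H^2(I+H^2)^{-1}$. Then $S(t)=\Lambda^{1/2}W\Lambda^{1/2}$ and $0\preceq W\preceq I$. The Hermitian matrix $\Lambda^{1/2}\rho\Lambda^{1/2}/t$ has the same eigenvalues as $I+\rho^{1/2}E\rho^{1/2}/t$. So it is the identity plus a psd matrix of trace $\tr(\rho E)/t\le\delta/t$, and
\[
\tr(\rho S(t))/t\le\tr W+\delta/t .
\]
Let $\sigma_j$ be the singular values of $B=\rho^{1/2}J\rho^{1/2}$. We have $H=C^*BC/t$, where $C=\sqrt t\rho^{-1/2}\Lambda^{-1/2}$ has norm at most $1$. Hence $\tr W\le\sum_j\sigma_j^2/(\sigma_j^2+t^2)$. Since $\frac2\pi\int_0^\infty\frac{\sigma^2}{\sigma^2+t^2}dt=\sigma$, we conclude that
\[
\tr(\rho Y_\rho)\le7\delta+\|B\|_1+\ell\delta\le f(\rho)+\epsilon.\qedhere
\]
\end{proof}

\section{Estimating the Partial Trace}

\begin{proof}[Proof of Lemma~\ref{l:est}]
Write $\rho=\rho_k$, $G=\tau(Y_\rho)$ and $\bar G=\hat G_k/(1+\epsilon/2)$. Note that $G\succeq7\tau(E)\succeq\delta I$. It suffices to show that $\|G^{-1/2}\bar GG^{-1/2}-I\|\le\epsilon/4$. Assume for now that the probes are exact.

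\emph{Discretization.} We have $tZ'(t)=-JM^{-1}(t\rho^{-1})M^{-1}J$ and $t\rho^{-1}\preceq\Lambda$. For any vector $x$, Cauchy--Schwarz and \eqref{e:reinv} give
\[
|t\,x^*S'(t)x|\le\|M^{-*}Jx\|_\Lambda\,\|M^{-1}Jx\|_\Lambda=x^*S(t)x .
\]
So $e^{-h}S(t)\preceq S(te^u)\preceq e^hS(t)$ for $0\le u\le h$. It follows that $e^{-h}G\preceq\E\bar G\preceq e^hG$, where $h\le\epsilon/20$.

\emph{Concentration.} Let $X_{jl}=\frac{2h}{\pi r}G^{-1/2}\tau(z_{jl}z_{jl}^*)G^{-1/2}$. These $d\times d$ psd matrices are independent and satisfy $\sum_{j,l}\E X_{jl}\preceq2I$. For each $j$ there are $r$ identically distributed copies, so $\E\tr X_{jl}\le2d/r$.

The trace of $X_{jl}$ is a psd quadratic form in a complex Gaussian vector. Any such form $\chi$ with mean at most $a$ satisfies $\E e^{\chi/(2a)}\le2$. Therefore
\[
\Pr\{\tr X_{jl}>2du/r\}\le2e^{-u/2}\qquad\text{for all }u>0.
\]
Let $u$ be a large multiple of $\log(d/\epsilon)$, and replace each $X_{jl}$ whose trace exceeds $R=2du/r$ by zero. With high probability this changes none of the $qr=\mathrm{poly}(d/\epsilon)$ matrices. Integrating the tail bound shows that it changes the sum of their means by at most $\epsilon/20$ in norm. By the choice of $r$, Lemma~\ref{l:conc}(3) bounds the deviation of the truncated sum from its mean by $\epsilon/20$, with high probability.

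Finally, $G\succeq\delta I$, and with high probability all probes have norm $\mathrm{poly}(d/\epsilon)$. So computing them to high precision adds an error of at most $\epsilon/20$. The total error is at most $(e^h-1)+3\epsilon/20\le\epsilon/4$.
\end{proof}

\section{Fast Probes for Channels}\label{s:cd}

\subsection{Block Coordinate Descent for Choi Matrices}

\begin{lemma}\label{l:solve}
Let $A$ be an $N\times N$ psd matrix with $\tau(A)\preceq I$, and let $\Delta$ be a $d\times d$ matrix with $I/d\preceq\Delta\preceq\mathrm{poly}(d/\epsilon)I$. With high probability, we can solve $d$ linear systems with the matrix $A+I\otimes\Delta$ to high precision in total time $\tilde O(d^\nu)$.
\end{lemma}

\begin{proof}
Let $Q$ be the unitary matrix with entries $Q_{yz}=e^{2\pi iyz/d}\xi_z/\sqrt d$, where the $\xi_z$ are independent random signs. The solver has three steps.
\begin{enumerate}
\item Conjugate the system by $Q\otimes I$. This fixes $I\otimes\Delta$, and takes $\tilde O(d^4)$ time with the fast Fourier transform.
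\item Draw $s=O(\log^2(d/\epsilon))$ independent uniform indices from $\{1,\dots,d\}$, and let $\Omega$ be the set of those drawn. Eliminate the blocks in $\Omega$, and form the Schur complement $C$ on the remaining blocks.
\item Solve the reduced systems by block coordinate descent with blocks of size $d$, using the same random blocks for all right-hand sides. Then substitute back.
\end{enumerate}

\emph{Convergence.} These steps commute with the rescaling by $I\otimes\Delta^{-1/2}$. So in the analysis we may replace the matrix by $I+P$, where $P=\Delta^{-1/2}A\Delta^{-1/2}$ and $\tau(P)\preceq dI$. The algorithm never forms $P$.

The matrix $\Pi=P(P+dI)^{-1}$ satisfies $0\preceq\Pi\preceq I$ and $\tau(\Pi)\preceq\tau(P)/d\preceq I$. After step 1, its $y$th diagonal block is $X_yX_y^*$, where
\[
X_y=\sum_zQ_{yz}(e_z^*\otimes I)\Pi^{1/2}.
\]
This is a random sign series whose two variance matrices are $\tau(\Pi)/d$ and $\Pi/d$, both of norm at most $1/d$. From now on, $P$ and $\Pi$ denote the conjugated matrices. By Lemma~\ref{l:conc}(1), with high probability,
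\begin{equation}\label{e:flat}
\|\Pi_{yy}\|\le L/d\quad\text{for all }y,\qquad\text{where }L=O(\log(d/\epsilon)).
\end{equation}

Let $B_y$ be the $y$th block row of $P^{1/2}$, and let $B_\Omega$ consist of the block rows in $\Omega$. Then $\sum_yB_y^*B_y=P$ and $\Pi_{yy}=B_y(P+dI)^{-1}B_y^*$. For uniformly random $y$, the matrix
\[
d\,(P+dI)^{-1/2}(I+B_y^*B_y)(P+dI)^{-1/2}
\]
has mean $I$, and by \eqref{e:flat} its norm is at most $L+1$. Apply Lemma~\ref{l:conc}(2) to the $s$ sampled indices, and use $B_y^*B_y\preceq B_\Omega^*B_\Omega$ for $y\in\Omega$. With high probability,
\[
I+B_\Omega^*B_\Omega\succeq\frac1{2d}(P+dI).
\]
By the Woodbury identity, $C=I+B_{\Omega^c}(I+B_\Omega^*B_\Omega)^{-1}B_{\Omega^c}^*$. Hence
\[
C\succeq I,\qquad C_{yy}\preceq I+2d\,\Pi_{yy}\preceq(1+2L)I .
\]
By Lemma~\ref{l:cd} and Markov's inequality, $\tilde O(d)$ coordinate descent steps reach high precision with high probability.

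\emph{Running time.} In step 2, inverting the pivot block and multiplying it into the pivot rows costs $\tilde O(d^4)$. Forming $C$ is then a product with dimensions at most $N,sd,N$, which costs $\tilde O(d^\nu)$.

Split step 3 into $\tilde O(1)$ passes of $d$ steps. Suppose that a pass uses the blocks $y_1,\dots,y_d$, possibly with repetitions, and starts from the residual matrix $R$. Its $d\times d$ increments $U_1,\dots,U_d$ are determined by
\[
\sum_{l\le j}C_{y_jy_l}U_l=R_{y_j},\qquad j=1,\dots,d .
\]
This system is block lower triangular. We solve its first half, update the right-hand side, and solve its second half, recursively. By Lemma~\ref{l:mm}, the cost for $b$ blocks satisfies $T(b)\le2T(b/2)+O(\frac bd\,d^\nu)$, with $T(1)=O(d^3)$. So $T(d)=O(d^\nu\log d)$. Recomputing the residual after a pass costs $O(d^\nu)$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:probe}}

\begin{proof}
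Condition \eqref{e:E} is immediate. Multiplying $d$ vectors by $J$, $A$ or a function of $\rho$ costs $O(d^\nu)$. It remains to apply $E^{1/2}$ and $M(t)^{-1}$ to $d$ vectors.

For $E^{1/2}$ we use quadrature, as in \cite{HHT08}. For $a>0$,
\[
\sqrt a=\frac2\pi\int_{-\infty}^\infty\frac{ae^x}{a+e^{2x}}\,dx=\frac{\sqrt a}\pi\int_{-\infty}^\infty\operatorname{sech}\big(x-\tfrac12\ln a\big)\,dx .
\]
By Poisson summation, the trapezoidal rule with step $\eta\le1$ has relative error $O(e^{-\pi^2/\eta})$, uniformly in $a$. The integrand decays exponentially, so $\tilde O(1)$ nodes with $|x|=O(\log(d/\epsilon))$ give high precision for all $a\in[1/d,2d]$. This interval contains the spectrum of $A+I/d$. Each node needs one call to Lemma~\ref{l:solve}, with $\Delta=(1/d+e^{2x})I$.

For $M(t)^{-1}$, note that $\frac2\delta\Lambda=A+I\otimes\Delta$ with $\Delta=I/d+2t\rho^{-1}/\delta$. So Lemma~\ref{l:solve} applies $\Lambda^{-1}$. Since $\pm J\preceq A\preceq\frac2\delta\Lambda$, the Hermitian matrix $H=\Lambda^{-1/2}J\Lambda^{-1/2}$ has norm at most $2/\delta$. Run the Richardson iteration
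\[
x\gets x+\gamma\Lambda^{-1}(b-Mx),\qquad\gamma=(1+4/\delta^2)^{-1}.
\]
In the $\Lambda$-norm, its error matrix is $(1-\gamma)I-i\gamma H$, whose squared norm is at most $(1-\gamma)^2+4\gamma^2/\delta^2=1-\gamma$. So $\tilde O(\epsilon^{-2})$ iterations suffice.
\end{proof}

\section{Arbitrary Linear Maps}\label{s:general}

For a general map no dominating matrix $A$ is available, and we use a bound on the trace norm instead.

\begin{lemma}\label{l:nucsolve}
Fix an integer $m\ge1$. Given an $N\times N$ matrix $H$ and $\kappa\ge1$ with $\|H\|_1\le\kappa N\le\mathrm{poly}(d/\epsilon)$, with high probability we can solve $d$ systems with the matrix $I+HH^*$ to high precision in time $\tilde O(\kappa\, d^{\nu+1/m})$.
\end{lemma}

\begin{proof}
Let $u=d^{1/m}$, $u_0=\kappa u$, and $u_j=u$ for $j\ge1$. Starting from $C_0=H$, define for $0\le j<m$
\[
K_j=C_jR_j/u_j,\qquad C_{j+1}=K_j^*R_j',
\]
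where $R_j,R_j'$ are independent sketches from Lemma~\ref{l:sketch} with $\tilde O(N/u^{j+1})$ columns. Concavity of $\tr X^{1/2}$ gives $\E\|CR\|_1\le\|C\|_1$. By Markov's inequality, with probability at least $3/4$, none of the $2m$ sketches increases the trace norm by more than a factor $8m$. In that case $C_j/u_j$ and $K_j$ have trace norm $O(N/u^{j+1})$, so Lemma~\ref{l:sketch} applies at every step. With probability at least $1/2$, all of its conclusions hold.

Then $I+K_jK_j^*$ preconditions $I+C_jC_j^*$ with condition number at most $4u_j^2$. We apply its inverse through the identity
\[
(I+K_jK_j^*)^{-1}=I-K_j(I+K_j^*K_j)^{-1}K_j^* .
\]
In turn, $I+C_{j+1}C_{j+1}^*$ preconditions $I+K_j^*K_j$ with condition number at most $4$. So, with Chebyshev iteration, a solve at level $j$ needs $\tilde O(u_j)$ solves at level $j+1$ and $\tilde O(u_j)$ products with matrices of order $\tilde O(N/u^j)$.

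As $m$ is constant, level $j<m$ performs $\tilde O(\kappa u^{j+1})$ products in total. By Lemma~\ref{l:mm}, each costs $\tilde O(d^\nu/u^j)$ for all $d$ right-hand sides. Level $m$ has order $\tilde O(d)$ and is called $\tilde O(\kappa d)$ times, so we solve it directly in $\tilde O(d^3)$ time per call. The total is $\tilde O(\kappa u\,d^\nu)$. To obtain high probability, repeat the procedure $\tilde O(1)$ times and keep, for each system, the solution with the smallest residual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
We first reduce to the Hermitian case. Append a qubit to the input space, and let
\[
J=J(\Phi)\otimes e_0e_1^*+J(\Phi)^*\otimes e_1e_0^*.
\]
Pad the output space with zeros so that both dimensions are $2d$.

The function $f$ is concave. Indeed, for $\rho\succ0$ it is the minimum of $\tr(\rho Y)$ over $Y\succeq\pm J$, attained at $Y=\rho^{-1/2}|\rho^{1/2}J\rho^{1/2}|\rho^{-1/2}$. Conjugating the qubit by $\operatorname{diag}(1,-1)$ negates $J$, so it leaves $f$ invariant. Hence $f$ is maximized at some $\rho=\lambda\rho_0\oplus(1-\lambda)\rho_1$, where it equals
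\[
2\sqrt{\lambda(1-\lambda)}\,\|\rho_0^{1/2}J(\Phi)\rho_1^{1/2}\|_1.
\]
By \eqref{e:watrous}, $D(J)=\|\Phi\|_\diamond$. We rename $2d$ as $d$ and assume that $J\neq0$.

Suppose that $D(J)\le1$, and take $E=\delta I/d$. Then $\Lambda(t)$ has the form $I\otimes X$. So forming $H=\Lambda^{-1/2}J\Lambda^{-1/2}$ takes two products with dimensions $d,d,d^3$, at cost $O(d^\mu)$. By \eqref{e:nuc}, $\|H\|_1\le\frac d\delta\|J\|_1\le N/\delta$. Moreover,
\[
M(t)^{-1}=\Lambda^{-1/2}(I-iH)(I+H^2)^{-1}\Lambda^{-1/2}.
\]
Since $\mu>\omega(2,2,1)$, we can choose $\nu$ and $m$ with $\nu+1/m\le\mu$. Lemma~\ref{l:nucsolve} then gives $\mathcal T=\tilde O(d^\mu/\epsilon)$. So Theorem~\ref{t:main} estimates $D(J)$ to within $3\epsilon\le1/8$ in time $\tilde O(d^\mu/\epsilon^5)$.

To find the right scale, start from $V=d\|J\|_F$, which lies in $[D(J),d^2D(J)]$ by \eqref{e:nuc} and \eqref{e:weak}. Run the algorithm on $J/V$. If it returns $v\le3/8$, then $D(J)\le V/2$, so we halve $V$ and repeat. Otherwise $D(J)\ge V/4$, and $Vv$ has relative error at most $12\epsilon$. There are $O(\log d)$ runs, and rescaling $\epsilon$ completes the proof.
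\end{proof}

\section{Fidelity}

\begin{proof}[Proof of Theorem~\ref{t:fid}]
Assume that $\epsilon\le1/2$. Replace $A$ by $A+\epsilon^2(\operatorname{diag}A+I/n)$, and do the same for $B$. Both traces are now at most $2$. The fidelity changes by $O(\epsilon)$, because $F$ is monotone and subadditive in each argument and $F(X,Y)\le\sqrt{\tr X\tr Y}$.

For every $s\ge0$, we now have $\operatorname{diag}(A+sI)\preceq2\epsilon^{-2}(A+sI)$. By Lemma~\ref{l:cd} with single coordinates, we can solve a system with $A+sI$ to high precision in expected time $\tilde O((\nnz(A)+n)/\epsilon^2)$. The same holds for $B$.

Let $\psi(X)=\tr X(I+X)^{-1}$ and $X_t=B^{1/2}AB^{1/2}/t^2$. Then
\[
F(A,B)=\frac2\pi\int_0^\infty\psi(X_t)\,dt .
\]
Since $\psi(X_t)\le\min\{n,4/t^2\}$, restricting the integral to $[\epsilon/n,1/\epsilon]$ changes it by $O(\epsilon)$. Let $L=\ln(n/\epsilon^2)$ and $\eta=\epsilon/L$, and define
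\[
W_t=\eta tI+t^2(B+\eta tI)^{-1},\qquad K_t=A(A+W_t)^{-1}.
\]
Note that $\tr K_t=\psi(A^{1/2}W_t^{-1}A^{1/2})$. We claim that
\begin{equation}\label{e:fid}
|\tr K_t-\psi(X_t)|\le2\eta/t .
\end{equation}
With $R=\eta B/t$, comparing eigenvalues gives
\[
B^{1/2}(I+R)^{-1}B^{1/2}\preceq t^2W_t^{-1}\preceq B+\eta tI .
\]
On psd matrices, $\psi$ is monotone, $\psi(CC^*)=\psi(C^*C)$, and $\psi(X+Y)\le\psi(X)+\tr Y$. So the right inequality gives $\tr K_t\le\psi(X_t)+2\eta/t$. The left one gives
\[
\tr K_t\ge\tr X_t(I+R+X_t)^{-1}=\psi(X_t)-\tr\big[X_t(I+X_t)^{-1}R\,(I+R+X_t)^{-1}\big]\ge\psi(X_t)-\tr R .
\]
As $\tr R\le2\eta/t$, this proves \eqref{e:fid}. Therefore
\[
\frac2\pi\int_{\epsilon/n}^{1/\epsilon}\tr K_t\,dt=F(A,B)\pm O(\epsilon).
\]

Draw $t$ from $[\epsilon/n,1/\epsilon]$ with density $1/(Lt)$, and draw a standard complex Gaussian vector $g$. Then $\frac{2L}\pi t\re(g^*K_tg)$ is an unbiased estimate of the left-hand side. Since $W_t\succeq\eta tI$, both $|\tr K_t|$ and $\|K_t\|_F$ are at most $2/(\eta t)$. So the estimate has second moment $O(L^2/\eta^2)$, and averaging $\tilde O(\epsilon^{-4})$ samples suffices.

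Each sample needs one solve with $A+W_t$. We have
\[
A+\eta tI\preceq A+W_t\preceq(1+\eta^{-2})(A+\eta tI).
\]
So the solve takes $\tilde O(\epsilon^{-2})$ preconditioned Richardson steps, each with one solve in $A+\eta tI$ and one in $B+\eta tI$. The expected total time is $\tilde O((\nnz(A)+\nnz(B)+n)/\epsilon^8)$. Stopping at a large constant multiple of this bound, and rescaling $\epsilon$, proves the theorem.
\end{proof}

\begin{thebibliography}{MNSUW18}\small
\bibitem[AKN98]{AKN98} D.~Aharonov, A.~Kitaev, N.~Nisan. Quantum circuits with mixed states. \emph{STOC}, 1998.
\bibitem[And79]{And79} T.~Ando. Concavity of certain maps on positive definite matrices and applications to Hadamard products. \emph{Linear Algebra Appl.}, 1979.
\bibitem[AvdBZ26]{AvdBZ26} A.~Amanov, M.~van den Berg, J.~Zuiddam. Multiplying matrices via polynomials: exposition and barriers. arXiv:2610.30054, 2026.
\bibitem[Bod45]{Bod45} H.~W.~Bode. \emph{Network Analysis and Feedback Amplifier Design}. Van Nostrand, 1945.
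\bibitem[BT10]{BT10} A.~Ben-Aroya, A.~Ta-Shma. On the complexity of approximating the diamond norm. \emph{Quantum Inf.\ Comput.}, 2010.
\bibitem[CC22]{CC22} T.~Chen, Y.-C.~Cheng. Numerical computation of the equilibrium-reduced density matrix for strongly coupled open quantum systems. \emph{J.\ Chem.\ Phys.}, 2022.
\bibitem[CCLY19]{CCLY19} M.~B.~Cohen, B.~Cousins, Y.~T.~Lee, X.~Yang. A near-optimal algorithm for approximating the John ellipsoid. \emph{COLT}, 2019.
\bibitem[CNW16]{CNW16} M.~B.~Cohen, J.~Nelson, D.~P.~Woodruff. Optimal approximate matrix product in terms of stable rank. \emph{ICALP}, 2016.
\bibitem[DMY25]{DMY25} M.~Derezi\'nski, C.~Musco, J.~Yang. Faster linear systems and matrix norm approximation via multi-level sketched preconditioning. \emph{SODA}, 2025.
\bibitem[DS25]{DS25} M.~Derezi\'nski, A.~Sidford. Approaching optimality for solving dense linear systems with low-rank structure. arXiv:2507.11724, 2025.
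\bibitem[DY24]{DY24} M.~Derezi\'nski, J.~Yang. Solving dense linear systems faster than via preconditioning. \emph{STOC}, 2024.
\bibitem[GO88]{GO88} G.~H.~Golub, M.~L.~Overton. The convergence of inexact Chebyshev and Richardson iterative methods for solving linear systems. \emph{Numer.\ Math.}, 1988.
\bibitem[HHT08]{HHT08} N.~Hale, N.~J.~Higham, L.~N.~Trefethen. Computing $A^\alpha$, $\log(A)$, and related matrix functions by contour integrals. \emph{SIAM J.\ Numer.\ Anal.}, 2008.
\bibitem[HP93]{HP93} F.~Hiai, D.~Petz. The Golden--Thompson trace inequality is complemented. \emph{Linear Algebra Appl.}, 1993.
\bibitem[JJUW11]{JJUW11} R.~Jain, Z.~Ji, S.~Upadhyay, J.~Watrous. QIP = PSPACE. \emph{J.\ ACM}, 2011.
\bibitem[JKP09]{JKP09} N.~Johnston, D.~W.~Kribs, V.~I.~Paulsen. Computing stabilized norms for quantum operations via the theory of completely bounded maps. \emph{Quantum Inf.\ Comput.}, 2009.
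\bibitem[KA80]{KA80} F.~Kubo, T.~Ando. Means of positive linear operators. \emph{Math.\ Ann.}, 1980.
\bibitem[Kit97]{Kit97} A.~Kitaev. Quantum computations: algorithms and error correction. \emph{Russian Math.\ Surveys}, 1997.
\bibitem[LG12]{LG12} F.~Le Gall. Faster algorithms for rectangular matrix multiplication. \emph{FOCS}, 2012.
\bibitem[LL10]{LL10} D.~Leventhal, A.~S.~Lewis. Randomized methods for linear constraints: convergence rates and conditioning. \emph{Math.\ Oper.\ Res.}, 2010.
\bibitem[LR25]{LR25} J.~Lok, E.~Rebrova. Subspace-constrained randomized coordinate descent for linear systems with good low-rank matrix approximations. arXiv:2506.09394, 2025.
\bibitem[MNSUW18]{MNSUW18} C.~Musco, P.~Netrapalli, A.~Sidford, S.~Ubaru, D.~P.~Woodruff. Spectrum approximation beyond fast matrix multiplication: algorithms and hardness. \emph{ITCS}, 2018.
\bibitem[Ope26]{Ope26} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, 2026.
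\bibitem[Tro12]{Tro12} J.~A.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found.\ Comput.\ Math.}, 2012.
\bibitem[Uzn26]{Uzn26} P.~Uzna\'nski. Rectangular matrix multiplication from polynomial products. arXiv:2610.10494, 2026.
\bibitem[Wat09]{Wat09} J.~Watrous. Semidefinite programs for completely bounded norms. \emph{Theory Comput.}, 2009.
\bibitem[Wat13]{Wat13} J.~Watrous. Simpler semidefinite programs for completely bounded norms. \emph{Chicago J.\ Theoret.\ Comput.\ Sci.}, 2013.
\bibitem[Wat18]{Wat18} J.~Watrous. \emph{The Theory of Quantum Information}. Cambridge University Press, 2018.
\bibitem[Wu10]{Wu10} X.~Wu. Equilibrium value method for the proof of QIP = PSPACE. arXiv:1004.0264, 2010.
\end{thebibliography}

\end{document}
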